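\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact ABCD law and permanent stability of interacting atomic clouds
in a matter-wave resonator.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze a matter-wave resonator with the full three-dimensional nonlinear
Schr\"odinger equation, without any Gaussian, paraxial or Thomas-Fermi
approximation. The transverse moments of a repulsive cloud follow the linear
ABCD law, corrected by a single memory term. Controlling this term yields
stability results which hold for infinite times and for any atom number. With
mirrors of period $T$ and focal time $f$, no cloud stays confined unless
$0<T/f<4$. Throughout this range, every cloud stays confined forever once it is
launched with enough longitudinal divergence, and no launch is needed at weak
coupling. With mirrors of reflectivity $R$, every cloud stays confined without
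launch as soon as $R^2+T/4f<1$. The bounds on the width are explicit, and the
width oscillates asymptotically at an interaction-independent frequency.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The stability of a laser cavity can be read from the trace of its ABCD matrix.
The same test applies to non-interacting atoms, whose wave-packets obey an ABCD
law in any quadratic potential~\cite{Borde02}, and in particular to a sample
levitated by periodic focusing mirrors~\cite{Impens06}. Impens and
Bord\'e~\cite{IB} brought interactions into this picture. They replaced the mean
field by a quadratic lensing potential, computed the resulting ABCD matrix to
first order, and iterated it numerically over a thousand bounces. Their
treatment assumes that the cloud remains Gaussian, and they proposed as a next
step to go beyond this aberrationless approximation.

Two kinds of methods are available besides. Scaling descriptions, built on the
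Thomas-Fermi solution~\cite{CastinDum}, now cover rotating
traps~\cite{Meister} and all interaction regimes~\cite{Marinica}. They prescribe
the shape of the cloud, and so cannot tell whether small aberrations end up
heating it. Moment methods~\cite{Vlasov} are exact in two dimensions, thanks to
a hidden symmetry~\cite{Hidden}. They give the stability domain of a modulated
planar trap~\cite{GarciaRipoll} and an exact nonlinear ABCD law for paraxial
beams of uniform linear density~\cite{Impens09}. For a finite cloud, however,
the longitudinal energy enters the moment equations and prevents them from
closing~\cite{Cigar}.

Rigorous results leave the same gap. For a general time-dependent quadratic
potential, the known bounds on the width grow exponentially with
time~\cite{Carles11,CarlesSilva}. Hani and Thomann~\cite{HaniThomann} described
the long-time motion of small and smooth clouds in a static guide, where energy
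conservation already bounds the width. In a resonator the mirrors do work on the
cloud, and no such conservation law is available.

This paper settles the question in several regimes of the three-dimensional
equation. Section~\ref{sec:law} derives an exact ABCD law in which the
longitudinal motion appears as a memory term. Sections~\ref{sec:exchange}
and~\ref{sec:stability} show that this term can be controlled for all times,
which is the main contribution. It follows that, for any atom number, the
resonator can confine a cloud forever if and only if its linear ABCD matrix is
stable. No condition on resonances between the bounces and the transverse motion
is needed. To our knowledge, these are the first time-uniform bounds for this
system.

Several of our tools are borrowed. The envelope function and its invariant come
from accelerator optics~\cite{CourantSnyder}, and the longitudinal identity is a
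form of the pseudo-conformal law~\cite{Cazenave}. The use of a quadratic phase
to reach large data goes back to Cazenave and Weissler~\cite{CW}. The long-time
argument pairs a bounded weak norm with slowly growing strong ones, as
in~\cite{HayashiNaumkin,HPTV,HaniThomann}.

\section{RESONATOR HAMILTONIAN}

We set $\hbar=m=1$ and write $\mathbf r=(\mathbf x,z)$, $r=|\mathbf x|$. Gravity
and the mirror recoil are uniform forces, which disappear in the frame of the
classical trajectory. As in~\cite{IB}, each mirror then acts as a thin
transverse lens. The wave-function, normalized to unity, obeys
\begin{equation}
i\partial_t\psi=\Big[-\frac{\Delta}{2}+\frac{r^2}{2f}\sum_{n\ge1}\delta(t-nT)
+g(t)|\psi|^2\Big]\psi .
\label{gpe}
\end{equation}
At $t=nT$ it is thus multiplied by $e^{-ir^2/2f}$. Each mirror retains a uniform
fraction $R\in(0,1]$ of the atoms, so that $g(t)=g_0R^n$ for $nT\le t<(n+1)T$.
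Here $g_0=4\pi Na\ge0$, with $N$ the initial atom number and $a$ the scattering
length. The model of~\cite{IB} is the case $R=1$.

The initial state is written
\begin{equation}
\psi(0)=e^{iVz^2/2}\varphi ,\qquad V\ge0 .
\label{launch}
\end{equation}
The phase factor describes an optional launch through one diverging longitudinal
lens. The profile $\varphi$ is arbitrary, provided that
$\|\varphi\|_\Sigma^2=\|\varphi\|^2+\|\mathbf r\varphi\|^2+\|\nabla\varphi\|^2$
is finite, where $\|\cdot\|$ is the $L^2$ norm. It need not have any symmetry.

We rely on the standard theory of the defocusing cubic equation~\cite{Cazenave}.
For such data the solution is global and keeps a finite norm $\|\cdot\|_\Sigma$.
Its maximum modulus is locally square integrable in time, and the usual energy
and virial identities hold between mirrors. At the mirror times, all quantities
are taken just after the kick. We call the cloud \emph{stable} if
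$\langle r^2\rangle$ is bounded for $t\ge0$.

\section{EXACT ABCD LAW FOR AN INTERACTING CLOUD}
\label{sec:law}

\subsection{Propagation of the transverse moments.}

Let $U=\frac g2\int|\psi|^4$ be the interaction energy, and set
\begin{align*}
X&=\langle r^2\rangle, & Y&=\mathrm{Re}\langle\mathbf x\cdot\mathbf p_\perp\rangle,\\
E&=\tfrac12\langle p_\perp^2\rangle+U, & K&=\tfrac12\langle p_z^2\rangle .
\end{align*}
Between mirrors, the virial identity and energy conservation read
\begin{equation}
\dot X=2Y,\qquad \dot Y=2E,\qquad \dot E=-\dot K .
\label{moments}
\end{equation}
A mirror leaves $X$ and $K$ unchanged. It adds $-X/f$ to $Y$, and
$-Y/f+X/2f^2-(1-R)U$ to $E$, these increments being evaluated before the kick.
The energy withdrawn from the transverse motion is therefore
\begin{equation}
dW=\dot K\,dt+(1-R)\sum_{n\ge1}U(nT^-)\,\delta(t-nT)\,dt .
\label{dW}
\end{equation}

Let $M(t,s)$ be the $2\times2$ ABCD matrix of \emph{non-interacting} atoms
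between the times $s$ and $t$. It is the ordered product of drifts
$\left(\begin{smallmatrix}1&\Delta t\\0&1\end{smallmatrix}\right)$ and lenses
$\left(\begin{smallmatrix}1&0\\-1/f&1\end{smallmatrix}\right)$. Introduce
\[
Q=\begin{pmatrix}X&Y\\Y&2E\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The rules above state that each drift or lens maps $Q$ to $MQ\widetilde M$,
where the tilde denotes transposition, up to the source $-2\Pi\,dW$. Variation
of constants gives
\begin{align}
Q(t)={}&M(t,0)Q(0)\widetilde M(t,0)\nonumber\\
&-2\int_0^t M(t,s)\,\Pi\,\widetilde M(t,s)\,dW(s).
\label{law}
\end{align}
In particular, with $A$ and $B$ taken from $M(t,0)$,
\begin{align}
X(t)={}&A^2X(0)+2AB\,Y(0)+2B^2E(0)\nonumber\\
&-2\int_0^tB(t,s)^2\,dW(s).
\label{widthlaw}
\end{align}
For $dW=0$ this is the paraxial law of~\cite{Impens09}. All the effects of the
third dimension are contained in the scalar function $W$.

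\subsection{Envelope function and bound on the width.}

Assume that the linear resonator is stable, $0<T/f<4$. Define the $T$-periodic
envelope by
\[
\beta(t)=\beta_-+\frac{(t-T/2)^2}{\beta_-}\quad(0\le t\le T),
\]
with $\beta_-=\sqrt{fT-T^2/4}$. Its maximum $\beta_+=fT/\beta_-$ is reached at
the mirrors, and
\[
\kappa=\beta_+/\beta_-=(1-T/4f)^{-1}.
\]
Let $\theta(t)=\int_0^tdt'/\beta$. The function $b=\sqrt\beta\,e^{i\theta}$ is a
complex ray: it is affine between mirrors, and $\dot b$ jumps by $-b/f$ at each
of them. The phase $\theta$ advances in one period by $\mu\in(0,\pi)$, with
$\cos\mu=1-T/2f$.

Consider the two combinations
\begin{align*}
I&=|b|^2E-\mathrm{Re}(\bar b\dot b)\,Y+\tfrac12|\dot b|^2X,\\
\mathcal C&=b^2E-b\dot b\,Y+\tfrac12\dot b^2X .
\end{align*}
The evolution rules for $X,Y,E$ give
\begin{equation}
dI=-\beta\,dW,\qquad d\mathcal C=-b^2\,dW .
\label{dI}
\end{equation}
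Inserting $\dot b/b=\dot\beta/2\beta+i/\beta$, one finds
\begin{gather}
I=\frac\beta2\Big\|\Big(\mathbf p_\perp-\frac{\dot\beta}{2\beta}\mathbf x\Big)
\psi\Big\|^2+\frac{X}{2\beta}+\beta U,\label{I}\\
X=\beta\big[I-\mathrm{Re}(e^{-2i\theta}\mathcal C)\big].\label{XIC}
\end{gather}
By the uncertainty relation, the squared norm in Eq.~\eqref{I} is at least
$1/X$. Since $U\ge0$, we have $2I\ge\beta/X+X/\beta$. Hence $I\ge1$ and
\begin{equation}
X\le\beta_+\big(I+\sqrt{I^2-1}\big).
\label{widthbound}
\end{equation}
A bound on $I$ is thus a bound on the width. The difficulty is apparent in
Eq.~\eqref{dI}: if $K$ oscillates in step with $\beta$, then $I$ may drift even
though $K$ returns to its initial value.

\section{ENERGY EXCHANGE WITH THE LONGITUDINAL MOTION}
\label{sec:exchange}

\subsection{Separation of the overall expansion.}

Set $L=1+Vt$, $h=V/L$ and
\[
\Theta=\tfrac12\|(p_z-hz)\psi\|^2,\qquad F=I+\beta\Theta .
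\]
For $V=0$ one simply has $\Theta=K$. The initial value
$F_0=I(0)+\frac12\beta_+\|\partial_z\varphi\|^2$ does not depend on $V$.

With $Y_z=\mathrm{Re}\langle zp_z\rangle$, the longitudinal virial identities
are $d\langle z^2\rangle/dt=2Y_z$ and $\dot Y_z=2K+U$. Since $\dot h=-h^2$, they
yield
\[
\dot K=\frac1{L^2}\frac{d(L^2\Theta)}{dt}+hU .
\]
The measure $dW$ is thus the sum of $L^{-2}d(L^2\Theta)$ and of a nonnegative
measure, which can only lower $I$. For $t\ge t'$ we obtain
\begin{equation}
I(t)\le I(t')+\beta_+\mathcal V(t'),\quad
\mathcal V(t')=\int_{t'}^\infty\frac{|d(L^2\Theta)|}{L^2}.
\label{IV}
\end{equation}
If $\mathcal V(0)$ is finite, the cloud is stable. In that case the nonnegative
measure has a finite mass as well, because $I\ge1$, so that $W$ has a finite
total variation.

\subsection{Propagation in the co-moving frame.}

Write
\[
\psi=\frac{e^{i\dot\beta r^2/4\beta+ihz^2/2}}{\sqrt{\beta L}}\;
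w(\theta,\bm\xi,y),\quad \bm\xi=\frac{\mathbf x}{\sqrt\beta},\quad y=\frac zL .
\]
The jumps of $\dot\beta$ absorb the lenses. The function $w$ is therefore
continuous in $\theta$, and it satisfies
\begin{equation}
i\partial_\theta w=Hw-\frac{\beta}{2L^2}\partial_y^2w+\frac gL|w|^2w,
\label{w}
\end{equation}
where $H=\frac12(-\Delta_\xi+\xi^2)$. Moreover $\|w\|=1$ and
$\|\partial_yw\|^2=2L^2\Theta$. The linear propagator of Eq.~\eqref{w} is
\[
S(\theta,\theta')=e^{-i(\theta-\theta')H}\,
e^{\frac i2[\tau(\theta)-\tau(\theta')]\partial_y^2},\qquad
d\tau=\frac{\beta\,d\theta}{L^2}.
\]

Let $G$ be one of the following six operators: the identity, $p_y=-i\partial_y$,
and the four operators $e^{-i\theta H}\xi_je^{i\theta H}$,
$e^{-i\theta H}p_{\xi_j}e^{i\theta H}$. Each commutes with the linear equation.
Apart from the identity, each is a real combination of positions and momenta.
Consequently $\chi=Gw$ obeys Eq.~\eqref{w} with the cubic term replaced by
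$(g/L)(2|w|^2\chi-w^2\bar\chi)$, and
\begin{equation}
\Big|\frac{d\|\chi\|^2}{d\theta}\Big|\le\frac{2g}{L}\int|w|^2|\chi|^2 .
\label{norm}
\end{equation}
In particular $L^2\Theta$ has a finite variation on bounded intervals. We shall
use the total norm
\[
\mathcal N^2=\sum_G\|Gw\|^2=1+2\langle w,Hw\rangle+\|\partial_yw\|^2 .
\]

\subsection{Exchange during one step.}

A \emph{step} is an interval $J$ of the variable $\theta$ of length at most
$\pi/2$. We set
\[
\|u\|_J=\Big[\int_Jd\theta\int d^2\xi\Big(\int dy\,|u|^2\Big)^2\Big]^{1/4}.
\]
Let the subscript $0$ denote values at the beginning $\theta_0$ of the step, and
let $S=S(\theta,\theta_0)$. The strength of the interactions during the step is
measured by
\begin{equation}
\epsilon=\frac23\Big(\frac gL\Big)_{\!0}\|Sw_0\|_J\|S\partial_yw_0\|_J
\le\big(g\sqrt{2\Theta}\big)_0 .
\label{eps}
\end{equation}
This inequality and the following result are proved in
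Appendix~\ref{app:step}.

\medskip
\noindent\textbf{Step estimate.} \emph{If $\epsilon\le1/50$, each $\chi=Gw$
satisfies}
\begin{gather}
\int_J\big|d\|\chi\|^2\big|\le15\,\epsilon\|\chi_0\|^2,\label{step1}\\
\max\Big(\|\chi-S\chi_0\|_J,\ \sup_J\|\chi-S\chi_0\|\Big)
\le20\,\epsilon\|\chi_0\| .\label{step2}
\end{gather}

The last member of Eq.~\eqref{eps} does not involve the transverse state. A
cloud may be strongly focused or aberrated and still exchange little energy.

\section{STABILITY OF THE RESONATOR}
\label{sec:stability}

\subsection{Stability theorem.}

\noindent\textbf{Theorem.} \emph{Let $\psi$ be the solution of
Eqs.~\eqref{gpe} and~\eqref{launch}, with any $g_0\ge0$ and $0<R\le1$.}

\emph{(i) If $T/f\notin(0,4)$, the cloud is not stable.}

\emph{(ii) Let $0<T/f<4$ and $V=0$. For $t\le nT$,}
\begin{equation}
I(t)\le1+(F_0-1)\kappa^n .
\label{finite}
\end{equation}
\emph{Suppose in addition that $R^2+T/4f<1$, that is $q=R\sqrt\kappa<1$. Let
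$n_*\ge0$ be the smallest integer such that}
\begin{equation}
100\,g_0\sqrt{2\kappa(F_0-1)/\beta_-}\;q^{n_*}\le1-q .
\label{nstar}
\end{equation}
\emph{Then $I(t)\le1+(F_0-1)\kappa^{n_*}$ for all $t\ge0$.}

\emph{(iii) Let $0<T/f<4$, and take $T$ as the unit of time. There is a number
$\eta>0$, depending only on $T/f$, such that the conditions}
\begin{equation}
V\ge1,\qquad g_0\|\varphi\|_\Sigma^2\le\eta V^{1/5}
\label{cond}
\end{equation}
\emph{imply $I(t)\le F_0$ for all $t\ge0$.}

\emph{Under the loss condition of (ii), and under the conditions of (iii), $W$
has a finite total variation.}
\medskip

Each bound on $I$ gives a bound on the width through Eq.~\eqref{widthbound}.
Part (i), proved in Appendix~\ref{app:unstable}, shows that repulsive
interactions never enlarge the stability domain.

Part (iii) covers perfect mirrors and the whole linear stability domain. For
given $N$ and $\varphi$, a large enough $V$ satisfies Eq.~\eqref{cond}, and the
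resulting bound does not depend on $V$. Alternatively, one may take $V=1$ and
$\varphi=e^{-iz^2/2}\psi(0)$. This shows that any given initial state is stable,
without launch, when $g_0$ is small enough.

\subsection{Clouds at rest between imperfect mirrors.}

We prove (ii). For $V=0$, Eqs.~\eqref{dW} and~\eqref{dI} give
$dF\le\dot\beta K\,dt$. Since $0\le\beta K\le F-1$,
\[
dF\le(F-1)\max(\dot\beta/\beta,0)\,dt .
\]
The last factor integrates to $\ln\kappa$ over a period. Hence
$F-1\le(F_0-1)\kappa^n$ for $t\le nT$, which implies Eq.~\eqref{finite}.

Now divide the times after $t_*=n_*T$ into steps of length $\pi/2$. For a step
beginning in $[nT,(n+1)T)$, Eq.~\eqref{eps} and the bound on $F$ give
\[
\epsilon\le g_0\sqrt{2\kappa(F_0-1)/\beta_-}\;q^n .
\]
At most two steps begin in each period, because $\mu<\pi$. By Eq.~\eqref{nstar},
the sum of the parameters $\epsilon_k$ of all these steps is at most $1/50$.
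Applying Eq.~\eqref{step1} with $G=p_y$ step after step, we find
\begin{align*}
\mathcal V(t_*)&\le K(t_*)\Big[\prod_k(1+15\epsilon_k)-1\Big]\\
&\le(e^{0.3}-1)K(t_*)\le K(t_*).
\end{align*}
Since $\beta(t_*)=\beta_+$, Eq.~\eqref{IV} gives $I(t)\le F(t_*)$ for all
$t\ge t_*$. This completes the proof of (ii).

\subsection{Diverging clouds between perfect mirrors.}

Without losses, the nonlinear coefficient in Eq.~\eqref{w} decays only as $1/t$.
The parameters $\epsilon$ are no longer summable, and the step estimate is not
sufficient. Appendix~\ref{app:long} averages the exchange over blocks of about
$\sqrt t$ steps. On such a block the exchange is governed by the peak linear
density in the co-moving frame, which remains bounded. The result is
\begin{equation}
\mathcal V(0)\le c\,\eta\,\Theta(0),
\label{Vlong}
\end{equation}
where $c$ depends only on $T/f$. Choosing $\eta\le1/c$ in Eq.~\eqref{IV} gives
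$I(t)\le I(0)+\beta_+\Theta(0)=F_0$, which is part (iii).

\subsection{Comparison with the paraxial and aberrationless predictions.}

When $W$ has a finite total variation, Eq.~\eqref{dI} shows that $I$ and
$\mathcal C$ have limits $I_\infty$ and $\mathcal C_\infty$. By Eq.~\eqref{XIC},
\begin{equation}
X(nT)=\beta_+\big[I_\infty-\mathrm{Re}(\mathcal C_\infty e^{-2in\mu})\big]+o(1).
\label{universal}
\end{equation}
The interactions affect the mean value, the amplitude and the phase of the
asymptotic oscillation. Its frequency is exactly $2\mu/T$, which reduces to
$2/\sqrt{fT}$ for $T\ll f$. The agreement with this paraxial frequency, observed
numerically in~\cite{IB}, thus becomes an exact asymptotic property in the
regimes covered by the theorem.

Consider finally the example of~\cite{IB}: $N=10^5$ atoms of $^{87}$Rb with
$a=5.7$~nm, $T=1.5$~ms, and a Gaussian profile
$\varphi\propto\exp(-r^2/2w_r^2-z^2/2w_z^2)$ with $w_r=10~\mu$m and
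$w_z=100~\mu$m. For a Gaussian cloud, $\sqrt X$ coincides with the width $w_r$.
Up to negligible terms of relative order $T/f$,
\[
F_0=\frac{w_r^2}{2\beta_+}+\frac{\beta_+}{2w_r^2}+\frac{\beta_+}{4w_z^2}
+\frac{\beta_+Na}{\sqrt{2\pi}\,w_r^2w_z},
\]
where times are converted to areas with $\hbar/m=731~\mu\mathrm m^2/\mathrm s$.
Direct substitution in part (ii) gives the values of Table~\ref{tab}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
Focal time $f$ & 20 s & 100 s\\
\hline
$\beta_+$ ($\mu$m$^2$) & 127 & 283\\
$F_0$ & 3.91 & 8.03\\
Aberrationless estimate~\cite{IB} & 25 & 60\\
Bound for $R=1$, $10^3$ bounces & 32 & 68\\
Bound for $R=1$, $10^5$ bounces & 72 & 80\\
Bound for $R=0.99$, all times & 32 & 68\\
\end{tabular}
\end{ruledtabular}
\caption{Maximum transverse width $\sqrt X$, in $\mu$m (last four lines). The
bounds follow from Eqs.~\eqref{widthbound}, \eqref{finite} and~\eqref{nstar},
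with $n_*<1700$ for $R=0.99$.}
\label{tab}
\end{table}

The interaction energy dominates $F_0$, so this cloud is far from the
perturbative regime. With perfect mirrors, its width nevertheless stays below
the $100~\mu$m laser waist considered in~\cite{IB} for at least $10^5$ bounces.
The loss condition of (ii) is met as soon as each mirror loses a fraction
$10^{-5}$ of the atoms, whatever $N$.

\section{CONCLUSION}

The transverse moments of an interacting cloud obey the linear ABCD law up to a
memory term, which we have controlled for infinite times without any assumption
on the shape of the cloud. Outside the linear stability domain, no cloud remains
confined. Inside it, every cloud can be confined forever by a single diverging
launch. No launch is needed at weak coupling, nor at any coupling when
$R^2+T/4f<1$.

One case is left open. For a dense cloud at rest between mirrors which violate
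this loss condition, in particular perfect ones, we have only the finite-time
bound~\eqref{finite}. We have not evaluated the constant $\eta$, and the
exponent $1/5$ is not claimed to be optimal. The analysis also relies on the
mean-field description and on the cylindrical symmetry of the mirrors.
Astigmatic mirrors, for which the identity~\eqref{dI} is lost, would be a
natural next problem.

\appendix

\section{Proof of the Step Estimate.}
\label{app:step}

\subsection{Linear bounds.}

The kernel of $e^{-i\theta H}$ has modulus $(2\pi|\sin\theta|)^{-1}$, which is
at most $(4|\theta|)^{-1}$ for $|\theta|\le\pi/2$. The longitudinal factor of
$S$ is unitary on $L^2_y$. By interpolation with the conservation of the norm,
$S(\theta,\theta')$ maps $L^{4/3}_\xi L^2_y$ to $L^4_\xi L^2_y$ with a norm at
most $\frac12|\theta-\theta'|^{-1/2}$.

On the line, convolution with $|\theta|^{-1/2}$ maps $L^{4/3}$ to $L^4$ with
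norm $\Gamma(\frac14)/\Gamma(\frac34)<3$~\cite{Lieb}. Denote by $\|\cdot\|_J^*$
the norm of $L^{4/3}_{\theta,\xi}L^2_y$, dual to $\|\cdot\|_J$, and let
$\mathcal Du=\int_{\theta_0}^\theta S(\theta,\theta')u(\theta')d\theta'$. The
two facts above give the first inequality below, and the usual duality
argument~\cite{Cazenave} gives the other two:
\begin{equation}
\begin{gathered}
\|\mathcal Du\|_J\le\tfrac32\|u\|_J^*,\qquad
\|S\chi_0\|_J\le\sqrt{\tfrac32}\,\|\chi_0\|,\\
\sup_J\|\mathcal Du\|\le\sqrt{\tfrac32}\,\|u\|_J^* .
\end{gathered}
\label{str}
\end{equation}
These Strichartz bounds also hold for functions of $\bm\xi$ alone. The second
one proves the inequality in Eq.~\eqref{eps}.

Let $\|u\|_{J,\infty}$ be defined like $\|u\|_J$, with $\sup_y|u|^2$ in place of
$\int dy|u|^2$. The inequality
$\sup_y|u|^2\le\|u\|_{L^2_y}\|\partial_yu\|_{L^2_y}$ and H\"older's inequality
give
\begin{equation}
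\begin{gathered}
\|u\|_{J,\infty}^2\le\|u\|_J\|\partial_yu\|_J,\\
\|u\chi\|_{L^2(J\times\mathbb R^3)}\le\|u\|_{J,\infty}\|\chi\|_J,\\
\big\||u|^2\chi\big\|_J^*\le\|u\|_{J,\infty}^2\|\chi\|_J .
\end{gathered}
\label{holder}
\end{equation}

\subsection{Nonlinear bounds.}

The source term for $\chi$ belongs to $L^1(J;L^2)$, so that $\|\chi\|_J$ is
finite. For $J'=[\theta_0,\theta]\subset J$, set
\[
\alpha=(g/L)_0\,\|w\|_{J'}\|\partial_yw\|_{J'} .
\]
This quantity is continuous in $\theta$ and vanishes at $\theta_0$. The
coefficient $g/L$ is nonincreasing, so the source term has a dual norm at most
$3\alpha\|\chi\|_{J'}$. Duhamel's formula and Eq.~\eqref{str} yield
\[
\|\chi-S\chi_0\|_{J'}\le\tfrac92\alpha\|\chi\|_{J'} .
\]
As long as $\alpha\le1/18$, this gives $\|\chi\|_{J'}\le\frac43\|S\chi_0\|_J$.
Taking $G=1$ and $G=p_y$, we get $\alpha\le\frac83\epsilon<1/18$. By continuity,
these bounds hold on the whole step:
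\[
\alpha\le\tfrac83\epsilon,\qquad \|\chi\|_J^2\le\tfrac83\|\chi_0\|^2 .
\]
By Eqs.~\eqref{norm} and~\eqref{holder}, the variation of $\|\chi\|^2$ is at
most $2\alpha\|\chi\|_J^2\le\frac{128}9\epsilon\|\chi_0\|^2$, which proves
Eq.~\eqref{step1}. The two norms in Eq.~\eqref{step2} are at most
$\frac92\alpha\|\chi\|_J$ and $3\sqrt{3/2}\,\alpha\|\chi\|_J$. Both are bounded
by $20\epsilon\|\chi_0\|$.

\section{Long-Time Estimate without Losses.}
\label{app:long}

We prove Eq.~\eqref{Vlong} under the conditions~\eqref{cond}, for $\eta$ small
enough. Only $g\le g_0$ and the monotonicity of $g$ are used, so that any $R$ is
allowed. We take $T=1$, and the sign $\lesssim$ hides constants depending only
on $T/f$. Set
\[
s=\frac LV,\qquad \nu=\frac{g_0\mathcal N^2}{V},\qquad
Z=\sup_y\|w(y)\|_\perp^2,
\]
where $\|\cdot\|_\perp$ is the norm of $L^2_\xi$. Note that $ds=dt$, $L\ge s$,
$Z\le\mathcal N^2$, and that every step has $\epsilon\le\nu/s$.

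\subsection{Initial stage.}

Initially $\mathcal N\lesssim\|\varphi\|_\Sigma$. Take as a first step
$J=[0,V^{-4/5}]$. The planar inequality
$\int|u|^4\lesssim\|u\|_\perp^2\|\nabla u\|_\perp^2$, applied to the function
$\|Sw_0\|_{L^2_y}$ of $\bm\xi$, gives $\|Sw_0\|_J^4\lesssim|J|\mathcal N^2$.
Hence this step has
$\epsilon\lesssim g_0\mathcal N^2V^{-1/5}\lesssim\eta$.

At its end $L\gtrsim V^{1/5}$. The next steps, of length $\pi/2$, therefore have
$\epsilon\le g_0\mathcal N/L\lesssim\eta$ as long as $\mathcal N$ has not
doubled. A bounded number of them leads to a phase $\theta_1$ where $s=s_1\ge1$.
By Eq.~\eqref{step1}, each $\|\chi\|^2$ has varied by a relative amount
$\lesssim\eta$. Thus $\nu(\theta_1)\lesssim\eta$, and this stage contributes
$\lesssim\eta\Theta(0)$ to $\mathcal V(0)$.

The remaining time is cut into blocks $[\theta_j,\theta_{j+1}]$, each made of
$k_j=\lceil\sqrt{s_j}\,\rceil$ steps of length $\pi/2$. The subscript $j$
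denotes values at $\theta_j$. The increment $s_{j+1}-s_j$ is comparable to
$k_j$, and $s$ is comparable to $s_j$ throughout the block. We show by induction
that, for each of the six operators $G$,
\begin{equation}
\|\chi_j\|^2\le\|\chi_1\|^2(s_j/s_1)^{1/20}.
\label{ind}
\end{equation}

Assume this up to the index $j$, so that $\nu_i\lesssim\eta s_i^{1/20}$ for
$i\le j$. Applying Eq.~\eqref{step1} step after step shows that no $\|\chi\|^2$
doubles within any of these blocks, the parameters $\epsilon$ of block $i$
having a sum $\lesssim\eta s_i^{-9/20}$. With $S=S(\theta,\theta_j)$,
Eqs.~\eqref{step2} and~\eqref{str} then give, on each step $J$ of block $j$,
\begin{equation}
\|\chi-S\chi_j\|_J\lesssim s_j^{-9/20}\|\chi_j\| .
\label{lin}
\end{equation}

\subsection{Bound on the linear density.}

The function $\rho(y)=\|w(y)\|_\perp^2$ obeys
$\partial_t\rho=-L^{-2}\partial_y\mathcal J$, where
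$\mathcal J=\mathrm{Im}\int\bar w\,\partial_yw\,d^2\xi$ satisfies
$\int|\mathcal J|dy\le\mathcal N$. It also satisfies
$|\rho(y)-\rho(y')|\le2\mathcal N^2|y-y'|^{1/2}$.

Average $\rho$ against a smooth, nonnegative, compactly supported kernel of
width $\ell$. This average differs from $\rho$ by
$\lesssim\mathcal N^2\ell^{1/2}$, and its time derivative is
$\lesssim\mathcal N^2(\ell s)^{-2}$. For $s'\le s\le2s'$, the choice
$\ell=s'^{-2/5}$ gives
\[
Z(s)-Z(s')\lesssim s'^{-1/5}\sup_{[s',s]}\mathcal N^2 .
\]
We sum over $s'=2^ls_1$ and use $\nu\lesssim\eta s^{1/20}$. The series
converges, so that
\begin{equation}
g_0Z_j/V\lesssim\eta .
\label{Z}
\end{equation}

\subsection{Average over one block.}

In this subsection $s,L,k,\mathcal N,Z$ stand for their values at $\theta_j$. We
claim that
\begin{equation}
\int_{\theta_j}^{\theta_{j+1}}\!\!d\theta\!\int|w|^2|\chi|^2\lesssim
k\big(Z+\mathcal N^2s^{-1/10}\big)\|\chi_j\|^2 .
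\label{block}
\end{equation}

\emph{Freezing of the profile.} Let $\Lambda=s^{1/5}$. Let $v$ be the spectral
projection of $w_j$ on $H\le\Lambda$ and $|p_y|\le\Lambda$, and put
$u=e^{-i(\theta-\theta_j)H}v$. One has
$\|w_j-v\|\lesssim\mathcal N\Lambda^{-1/2}$. The inequality
$\sup_y\|\phi(y)\|_\perp^2\le\|\phi\|\|\partial_y\phi\|$, applied to the part of
$w_j$ with $|p_y|>\Lambda$ and to $\partial_yv$, gives
\begin{equation}
\|v(y)\|_\perp^2\lesssim Z+\frac{\mathcal N^2}\Lambda,\qquad
\|\partial_yv(y)\|_\perp^2\le\Lambda\mathcal N^2 .
\label{v}
\end{equation}

Decompose
\[
w-u=(w-Sw_j)+S(w_j-v)+(Sv-u).
\]
The first two terms are estimated by Eqs.~\eqref{lin} and~\eqref{str}. Over the
block, $\tau$ varies by $\lesssim s^{-3/2}$. The third term is therefore the
image of $u$ by a Fourier multiplier in $y$ of size
$\lesssim\Lambda^2s^{-3/2}$. Altogether
$\|w-u\|_J\lesssim\mathcal N\Lambda^{-1/2}$, while
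$\|\partial_y(w-u)\|_J\lesssim\mathcal N$. By Eq.~\eqref{holder},
\[
\|w-u\|_{J,\infty}^2\lesssim\mathcal N^2s^{-1/10},\qquad
\|u\|_{J,\infty}^2\lesssim\mathcal N^2 .
\]
Together with Eq.~\eqref{lin}, this shows that the squared $L^2$ norm of
$w\chi-uS\chi_j$ on a step is $\lesssim\mathcal N^2s^{-1/10}\|\chi_j\|^2$. It is
thus enough to prove Eq.~\eqref{block} with $w,\chi$ replaced by $u,S\chi_j$. We
split $\chi_j=\chi^<+\chi^>$ at the momentum $|p_y|=P=L^2/\Lambda$.

\emph{Slow component.} Treat the longitudinal time as an independent variable
$\sigma$, and set
\begin{gather*}
\chi^\sigma=e^{-i(\theta-\theta_j)H}e^{i\sigma\partial_y^2/2}\chi^<,\\
\Phi(\theta,\sigma)=\int|u|^2|\chi^\sigma|^2d^2\xi\,dy .
\end{gather*}
The continuity equation in $(\sigma,y)$ gives
\[
|\partial_\sigma\Phi|\le2\int|u||\partial_yu||\chi^\sigma|
|\partial_y\chi^\sigma|\,d^2\xi\,dy .
\]
At fixed $y$ and $\sigma$, each of the four factors evolves in $\theta$ under
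$H$ alone. We apply the planar version of Eq.~\eqref{str} to each factor,
integrate over $y$, and use Eq.~\eqref{v}:
\begin{align*}
\int_J\Phi\,d\theta&\lesssim(Z+\mathcal N^2/\Lambda)\|\chi_j\|^2,\\
\int_J|\partial_\sigma\Phi|\,d\theta&\lesssim
\mathcal N^2\Lambda^{1/2}P\|\chi_j\|^2 .
\end{align*}
During one step, the actual value $\sigma(\theta)=\tau(\theta)-\tau(\theta_j)$
runs over an interval of length $\lesssim L^{-2}$. Bound
$\Phi(\theta,\sigma(\theta))$ by the value of $\Phi$ at one end of this
interval, plus the integral of $|\partial_\sigma\Phi|$ over it. The contribution
of the step is then $\lesssim(Z+\mathcal N^2\Lambda^{-1/2})\|\chi_j\|^2$, as
required.

\emph{Fast component.} The kernel of the projector on $H\le\Lambda$ is bounded
on the diagonal by $e$ times that of $e^{-H/\Lambda}$, hence by $e\Lambda/2\pi$.
It follows that $|u|^2\lesssim\Lambda\|v(y)\|_\perp^2$ at every point. For each
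sign of $p_y$, Plancherel's theorem in the variable $p_y^2/2$ gives the
smoothing estimate~\cite{KPV}
\[
\sup_y\int_{\mathbb R}d\sigma\,
\big\|(e^{i\sigma\partial_y^2/2}\chi^>)(y)\big\|_\perp^2\le\frac2P\|\chi_j\|^2 .
\]
We have $d\theta\lesssim L^2d\sigma$ and $\int\|v(y)\|_\perp^2dy\le1$. The whole
block therefore contributes
\[
\lesssim\frac{\Lambda L^2}P\|\chi_j\|^2=s^{2/5}\|\chi_j\|^2
\le ks^{-1/10}\|\chi_j\|^2 .
\]
Since $\mathcal N\ge1$, this establishes Eq.~\eqref{block}.

\subsection{End of the induction.}

Equations~\eqref{norm}, \eqref{Z} and~\eqref{block}, together with
$\nu_j\lesssim\eta s_j^{1/20}$, give
\begin{equation}
\int_{\theta_j}^{\theta_{j+1}}\big|d\|\chi\|^2\big|\lesssim
\eta\frac{k_j}{s_j}\|\chi_j\|^2 .
\label{var}
\end{equation}
On the other hand, $(s_{j+1}/s_j)^{1/20}-1\gtrsim k_j/s_j$. None of the implied
constants depends on $j$. For $\eta$ small enough, Eq.~\eqref{ind} thus holds at
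the index $j+1$, and hence for all $j$.

Finally, take $G=p_y$ in Eqs.~\eqref{ind} and~\eqref{var}. The blocks contribute
to $\mathcal V(0)$ an amount
\[
\lesssim\eta\,\Theta(0)\sum_j\frac{k_j}{s_j}\,s_j^{1/20-2}
\lesssim\eta\,\Theta(0).
\]
With the initial stage, this proves Eq.~\eqref{Vlong}.

\section{Linearly Unstable Resonators.}
\label{app:unstable}

We prove part (i). Suppose that $|1-T/2f|\ge1$ and that $X$ is bounded. The
constants hidden in $\lesssim$ may now depend on the solution, and $t$ is large.

\subsection{Decay of the interaction energy.}

Between mirrors $\ddot X=4E\ge0$. Convexity bounds $\dot X$ from above at the
beginning of each period, and from below at its end. The jumps $-2X/f$ are
bounded, so $\dot X$ is bounded everywhere. The integral of $E$ over a period is
therefore bounded. So is the increase of $E+K$ at each mirror, which gives
$K\lesssim t$.

Let $\rho(z)$, $j(z)$, $\pi(z)$ and $u(z)$ be the transverse integrals of
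$|\psi|^2$, $\mathrm{Im}(\bar\psi\partial_z\psi)$, $|\partial_z\psi|^2$ and
$g|\psi|^4/2$. The lenses leave $\rho$ and $j$ unchanged, and
\[
\partial_t\rho+\partial_zj=0,\qquad
\partial_tj+\partial_z\big(\pi+u-\tfrac14\partial_z^2\rho\big)=0 .
\]
Consider the interaction Morawetz functional~\cite{Morawetz}
\[
\mathcal M=\iint\mathrm{sgn}(z-z')\,j(z)\rho(z')\,dz\,dz' .
\]
It satisfies $|\mathcal M|\le\sqrt{2K}$. Since $j^2\le\rho\pi$, it also
satisfies
\[
\dot{\mathcal M}=2\int\big[\rho\pi-j^2+\tfrac14(\partial_z\rho)^2+\rho u\big]dz
\ge2\int\rho u\,dz .
\]
Hence $\int_0^{3t}dt'\int\rho u\,dz\lesssim\sqrt t$.

The planar inequality used in Appendix~\ref{app:long} gives
$u\lesssim\rho\int|\nabla_\perp\psi|^2d^2x$. Separating the regions where $\rho$
is larger or smaller than $t^{-1/4}$, we get
$U\lesssim t^{1/4}\int\rho u\,dz+t^{-1/4}E$. Therefore
\begin{equation}
\int_t^{3t}U\,dt'\lesssim t^{3/4}.
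\label{Udecay}
\end{equation}

\subsection{Comparison with the linear propagation.}

For a time $s$ following a mirror by a delay $d\in(0,T)$, one has
$B(s+T,s)=T-d(T-d)/f$. This exceeds $T/2$ when $d$ is smaller than some
$d_0>0$. Over $k$ periods, $B$ is multiplied by the Chebyshev polynomial of the
second kind of degree $k-1$, evaluated at $1-T/2f$. Its modulus is at least $k$,
so that $|B(s+kT,s)|\ge kT/2$ for $d<d_0$.

Fix $k$. The times with $d<d_0$ fill a fixed fraction of $[t,2t]$. By
Eq.~\eqref{Udecay} and Markov's inequality, one of them satisfies
\[
E(s)\lesssim1,\qquad\int_s^{s+kT}U\,dt'\lesssim t^{-1/4},
\]
with constants now depending on $k$. Let $\psi_l$ be the non-interacting
solution equal to $\psi$ at the time $s$. On $[s,s+kT]$ its transverse gradient
is bounded, so that
\[
\int|\psi_l|^4\lesssim\|\nabla_\perp\psi_l\|^2\|\partial_z\psi_l\|
\lesssim t^{1/2}.
\]
The time derivative of $\langle\psi_l,\psi\rangle$ has a modulus at most
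$g\|\psi_l\|_{L^4}\|\psi\|_{L^4}^3\lesssim t^{1/8}U^{3/4}$. At the time $s+kT$,
H\"older's inequality then gives
\begin{equation}
\langle\psi_l,\psi\rangle=1+O(t^{-1/16}).
\label{overlap}
\end{equation}

Since $X$ is bounded, there is a radius $r_0$, independent of $k$ and $t$, such
that the part of $\psi$ with $r>r_0$ always has a norm below $1/10$. The
transverse linear propagator has a kernel of modulus $1/(2\pi|B|)$. Restricted
on both sides to the disk $r\le r_0$, its Hilbert-Schmidt norm is
$r_0^2/2|B|\le r_0^2/kT$. At the time $s+kT$ we thus have
\[
|\langle\psi_l,\psi\rangle|\le\frac{r_0^2}{kT}+\frac15 .
\]
Choosing first $k$ and then $t$ large contradicts Eq.~\eqref{overlap}. Hence $X$
is unbounded.

\end{document}
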